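# Sure-almost-sure and Sure-threshold ω-Regular Objectives in Concurrent Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given objectives $\varphi$ and $\psi$, the *sure-almost-sure* problem asks for one strategy under which every possible play satisfies $\varphi$, and $\psi$ holds with probability 1 against every opponent. One may also require that a third objective hold with probability arbitrarily close to 1 (*sure-limit-sure*), or with at least a given probability (*sure-threshold*). Such combinations have been studied in Markov decision processes and turn-based stochastic games, with methods that depend on the players moving in turns.

In this paper, we solve all three problems for *concurrent* stochastic games. We first reduce the combination of a sure parity objective with any prefix-independent Borel almost-sure objective to ordinary value-1 problems. We then show that the sure-almost-sure and sure-limit-sure problems are coNP-complete for parity and for Streett objectives. This matches the turn-based complexity, although winning strategies may need arbitrarily small probabilities. Finally, we show that the sure-threshold problem is decidable for all ω-regular objectives, even when the threshold equals the supremum of what can be guaranteed.

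## 1 Introduction

**Beyond worst-case synthesis.** A specification often has a critical part, which no execution may violate, and a softer part, for which a probabilistic guarantee is enough. Beyond worst-case synthesis [BFRR17] asks for one controller that meets both. The parts cannot be treated separately, since a strategy that behaves well with probability 1 may be unacceptable on the remaining plays.

**Concurrent stochastic games.** In a concurrent game [Sha53], the system and its environment choose their actions simultaneously, and the two actions determine a distribution over next states. Markov decision processes (MDPs) and turn-based games are special cases. Simultaneous moves make randomization necessary, and optimal strategies need not exist. For parity objectives, both players may need infinite memory and probabilities that tend to 0 [AH00, AHK07, CAH11].

**Related work.** Berthon, Randour and Raskin [BRR17] considered MDPs with a sure parity objective and a second parity objective that must hold almost surely or with a threshold probability. They placed both problems in NP ∩ coNP. Boolean combinations in MDPs are treated in [BGR20], and probabilistic timed automata in [Spr26]. Gaba and Guha [GG26] solved the sure-almost-sure and sure-limit-sure problems for window mean payoff in MDPs.

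For turn-based stochastic games, Chatterjee and Piterman [CP19] proved that the sure-almost-sure and sure-limit-sure parity problems are coNP-complete. Doyen and Guha [DG26] gave a recursive algorithm and a strategy construction for the former. The recent preprint [YT26] concerns the attainment of optimal values under sure constraints, and we claim no priority for the turn-based case of our threshold result.

For concurrent games with a single parity objective, the qualitative winning regions are computed in [AH00, CAH11] and the values in [AM04]. The existence of optimal strategies is studied for reachability in [BBL22], and that of subgame-optimal strategies for prefix-independent objectives in [BBL23]. To our knowledge, the decidability of combining a sure and a probabilistic ω-regular objective in concurrent games has been open. The turn-based coNP bound rests on memoryless deterministic strategies of the environment, and these do not suffice in concurrent games.

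**Contributions.** For concurrent stochastic games, we prove the following.

1. If $\varphi$ is a parity objective and $\psi$ is any prefix-independent Borel objective, then the sure-almost-sure region can be computed from value-1 regions for $\varphi\cap\psi$ (Theorem 9).
2. The sure-almost-sure and sure-limit-sure problems are coNP-complete for Streett objectives (Theorems 14 and 16). This covers any number of parity objectives in each of the three modes.
3. The sure-threshold problem is decidable for ω-regular objectives, with strict and non-strict thresholds (Theorem 19).

| Model | Sure-almost-sure | Sure-limit-sure | Sure-threshold |
|---|---|---|---|
| MDPs | NP ∩ coNP [BRR17] | NP ∩ coNP [CP19] | NP ∩ coNP [BRR17] |
| Turn-based games | coNP-complete [CP19] | coNP-complete [CP19] | cf. [YT26] |
| Concurrent games | **coNP-complete** | **coNP-complete** | **decidable** |

*Table 1: Earlier results and ours (bold), for two parity objectives.*

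Our starting point is the method of [GG26]. It splits an "eventually always" requirement into layers, each with a safety requirement. Within a layer, the controller makes attempts that succeed with probability bounded away from 0 and never endanger the sure objective. It starts a new attempt whenever no window is open.

Those attempts have bounded length and are witnessed by paths of good edges. Ours may last forever and are witnessed by trees. Every infinite branch of the tree satisfies all objectives, and an attempt fails by leaving the tree, which is visible after finitely many steps. A visit to the highest even priority plays the role of a moment with no open window. The trees come from Martin's technique for Blackwell games [Mar98]. The recursion on priorities is in the style of [Zie98, DG26], and falling back to a sure strategy after an unlikely event goes back to [BFRR17, BRR17].

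**Organization.** Section 2 fixes the model, and Section 3 states the problems. Section 4 treats sure-almost-sure satisfaction. Section 5 treats the limit-sure and threshold problems, and Section 6 contains a discussion.

## 2 Preliminaries

**Games.** A *game* $G=(S,A,B,\delta)$ has a finite set $S$ of states. At a state $s$, players $P_1$ and $P_2$ have finite non-empty action sets $A(s)$ and $B(s)$. For $a\in A(s)$ and $b\in B(s)$, the next state has distribution $\delta(s,a,b)$, whose support is $\mathrm{Post}(s,a,b)$. Probabilities in input games are rational.

A *play* is a sequence $s_0a_0b_0s_1a_1b_1\cdots$ with $s_{n+1}\in\mathrm{Post}(s_n,a_n,b_n)$. A *history* is a finite prefix that ends in a state. We write $h_n$ for the prefix ending in $s_n$.

**Objectives.** An *objective* is a Borel subset of $S^\omega$, and a play satisfies it if its sequence of states belongs to it. All objectives below are *prefix-independent*: adding or deleting a finite prefix does not affect membership.

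Our auxiliary games have *terminal* states, which are absorbing and are marked winning or losing. A play that reaches a winning terminal satisfies every objective. A play that reaches a losing terminal satisfies none.

**Strategies.** A *strategy* maps each history to a distribution over the available actions. Strategies $\sigma$ of $P_1$ and $\tau$ of $P_2$ induce a measure $\Pr_s^{\sigma,\tau}$ on the plays from $s$. A play is an *outcome* of $\sigma$ if $\sigma(h_n)(a_n)>0$ for all $n$. The *residual* strategy $\sigma_h$ starts at the last state of $h$ and behaves as $\sigma$ does after $h$.

The *guarantee* of $\sigma$ for an objective $\Theta$ is $\inf_\tau\Pr_s^{\sigma,\tau}(\Theta)$. The *value* of $s$ is the supremum of the guarantees over all $\sigma$.

We use two standard facts.

- **(F1) Side information does not help $P_2$.** Suppose that a random play is generated together with other random data. Suppose that in each round, conditionally on all earlier data and on the current action $b$ of $P_2$, the action $a$ and next state $t$ occur with probability $\sigma(h_n)(a)\,\delta(s_n,a,b)(t)$. Then the play has law $\Pr^{\sigma,\tau}$, where $\tau(h)$ is the conditional law of $b$ given $h$.
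- **(F2) Private coins do not help $P_1$.** In each round, $P_1$ may make a private draw with finitely many possible results, and remember the result. The conditional law of the action given the history is an ordinary strategy that induces the same measures (Kuhn's theorem). By König's lemma, each of its outcomes arises from an infinite sequence of draws, each of positive probability.

**Subgames.** For $X\subseteq S$, let
$$\mathrm{Pre}(X)=\{s : \exists a\in A(s)\ \forall b\in B(s),\ \mathrm{Post}(s,a,b)\subseteq X\}.$$
If $X\subseteq\mathrm{Pre}(X)$, the *subgame* $G{\restriction}X$ has state set $X$. It keeps all actions of $P_2$, and those actions of $P_1$ that cannot lead out of $X$. Every set $X$ has a largest subset $\mathrm{Safe}(X)$ that induces a subgame, and this subset is computable in polynomial time.

Let $\mathrm{Lim}(G,X,\Theta)$ be the set of states of value 1 for $\Theta$ in $G{\restriction}\mathrm{Safe}(X)$. These are the states from which $P_1$ can obtain guarantees arbitrarily close to 1 while keeping all outcomes inside $X$. This set is monotone in $X$.

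**Winning strategies.** Given $\varphi$ and $\psi$, a strategy of $P_1$ is *winning* from $s$ if all its outcomes from $s$ satisfy $\varphi$ and its guarantee for $\psi$ is 1. We write $\mathrm{Win}(G,\varphi,\psi)$, or just $\mathrm{Win}(G)$, for the set of states that have a winning strategy.

**Proposition 1.** *If $\sigma$ is winning and $h$ is a prefix of one of its outcomes, then $\sigma_h$ is winning. Hence all outcomes of $\sigma$ stay in $\mathrm{Win}(G)$, and $\mathrm{Win}(G)\subseteq\mathrm{Pre}(\mathrm{Win}(G))$.*

*Proof.* The outcomes of $\sigma_h$ satisfy $\varphi$ by prefix independence. Suppose that some $\tau$ makes $\psi$ fail with positive probability against $\sigma_h$. Then $P_2$ achieves the same against $\sigma$ by playing its actions in $h$ and, if $h$ occurs, continuing with $\tau$. ∎

## 3 Beyond worst-case ω-regular objectives

**Parity and Streett objectives.** A *parity* objective is given by priorities $p:S\to\{0,\dots,d\}$. It requires the largest priority seen infinitely often to be even.

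A *Streett* objective is given by pairs $(Q_j,R_j)$, $1\le j\le k$, of sets of *requests* and *responses*. It requires, for each $j$, that $R_j$ be visited infinitely often if $Q_j$ is. Parity objectives and intersections of Streett objectives are Streett objectives of polynomial size. The convention on terminals can also be expressed by pairs: delete the terminals from all pairs, and add the pair $(\{\text{losing terminals}\},\emptyset)$.

Every ω-regular objective becomes a parity objective in the product of the game with a deterministic automaton. For a Streett objective, the size and the number of priorities of the automaton depend only on $k$.

We rely on the following results.

**Theorem 2.** *Consider a concurrent game with one parity objective.*

*(a) [AH00, CAH11] The set of states of value 1 depends only on the supports of the transition distributions. Membership in this set is in NP ∩ coNP, and in P for a fixed number of priorities.*

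*(b) [AM04] For rational transition probabilities, the values are effectively definable in the first-order theory of the reals. They are thus computable algebraic numbers.*

In the cited papers, strategies see only the sequence of states, and the games are determined. The values are the same in our model. Indeed, the conditioning in (F1), applied to state sequences, shows that such a strategy of either player does equally well against opponents who also see actions.

**Decision problems.** The input consists of a game, a state $s$ and objectives $\varphi,\psi,\chi$.

1. *Sure-almost-sure:* is there a winning strategy from $s$?
2. *Sure-limit-sure:* for every $\varepsilon>0$, is there a winning strategy from $s$ whose guarantee for $\chi$ is at least $1-\varepsilon$?
3. *Sure-threshold:* given also a rational $c$ and ${\bowtie}\in\{>,\ge\}$, is there a winning strategy from $s$ whose guarantee for $\chi$ is $\bowtie c$?

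The usual two-objective forms of the last two problems are obtained with $\psi=S^\omega$.

**Example 3.** At a state $s$, both players choose a bit, and $P_1$ may instead quit. Equal bits lead to an absorbing goal. Different bits lead to a state $m$ and then back to $s$. Quitting leads to another absorbing state. Let $\varphi$ require that $m$ be visited finitely often.

Quitting ensures $\varphi$ surely. Tossing a fair coin ensures both $\varphi$ and the goal almost surely. No strategy combines sure $\varphi$ with the almost-sure goal: it could never quit, and so it would have an outcome on which the bits always differ. However, tossing $n$ times and then quitting ensures $\varphi$ surely and the goal with probability $1-2^{-n}$.

**Example 4.** We modify the hide-or-run game of [AHK07]. The transitions at $s$ are as follows, and the other three states lead back to $s$.

| | wait | throw |
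|---|---|---|
| hide | $s$ | home |
| run | home | wet |
| call | help | help |

Let $\varphi$ require infinitely many visits to $\{\text{home},\text{help}\}$. Let $\psi$ require finitely many visits to $\{\text{wet},\text{help}\}$.

Player $P_1$ wins by making attempts with stages $k=1,2,\dots$. In stage $k$, it runs with probability $\varepsilon_k=2^{-k-2}$ and hides otherwise. The stage is completed on reaching home. The attempt fails on reaching wet, or after $N_k$ choices without completing the stage, where $(1-\varepsilon_k)^{N_k}\le\varepsilon_k$. After a failure, $P_1$ calls once and begins a new attempt.

All outcomes satisfy $\varphi$. Each attempt fails with probability at most $\sum_k2\varepsilon_k=1/2$, so $\psi$ holds almost surely.

No strategy whose positive probabilities are bounded below is winning. Against such a strategy, let $P_2$ throw exactly when running has positive probability. Then, almost surely, infinitely many visits to home entail infinitely many visits to wet.

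## 4 Sure-almost-sure satisfaction

### 4.1 Sure parity with an arbitrary almost-sure objective

In this subsection, $\varphi$ is a parity objective and $\psi$ is any prefix-independent Borel objective. For a set $D$ of non-terminal states and $Y\subseteq S$, let $G\langle D,Y\rangle$ be the game in which the states of $D$ become terminal. Those in $Y$ are winning and the others are losing.

**Algorithm 1:** $\mathrm{SAS}(G,d)$

*Input:* a game whose non-terminal states have priority at most $d$.
*Output:* $\mathrm{Win}(G)$.

```
1  if d < 0 then return the set of winning terminals
2  D ← the non-terminal states of priority d
3  X ← ∅ if d is odd, and X ← S if d is even
4  repeat
5      Y ← X
6      X ← SAS(G⟨D, Pre(Y)⟩, d − 1)
7      if d is even then X ← X ∩ Lim(G, Y, φ ∩ ψ)
8  until X = Y
9  return X
```

**Description of Algorithm 1.** Line 6 evaluates the monotone operator
$$\Phi(X)=\mathrm{Win}(G\langle D,\mathrm{Pre}(X)\rangle).$$
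From $\Phi(X)$, player $P_1$ can play so that it either wins without seeing priority $d$, or sees that priority and then moves into $X$.

If $d$ is odd, the algorithm builds layers, and each visit to $D$ takes the play to a lower layer. If $d$ is even, it looks for a region in which $P_1$ can both make attempts (Line 7) and recover from their failure (Line 6).

**Proof of correctness of Algorithm 1.** We first show that attempts exist. The next lemma is a form of the approximation of Borel winning sets by closed sets. Its proof adapts the argument of [Mar98] (see also [MS98]) to a fixed strategy of $P_1$.

For a history $h$ ending in $q$, the *children* of $h$ are the histories $h\,a\,b\,t$. Given $\sigma$ and a function $f$ on these children, put
$$E_bf=\sum_{a,t}\sigma(h)(a)\,\delta(q,a,b)(t)\,f(h\,a\,b\,t).$$

**Lemma 5 (Attempts).** *Suppose that the guarantee of $\sigma$ from $s$ for a Borel objective $\Theta$ exceeds $u>0$. Then there is a prefix-closed set $\mathcal T$ of histories from $s$ such that:*

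*(i) every play whose histories all lie in $\mathcal T$ satisfies $\Theta$;*

*(ii) under $\sigma$ and any $\tau$, the play stays in $\mathcal T$ forever with probability at least $u$.*

*Proof.* Consider a game of perfect information between Prover and Refuter. Its positions are pairs $(h,r)$ with $0<r\le1$, and it starts at $(s,u)$.

At $(h,r)$, Prover chooses a function $f$ from the children of $h$ to $\mathbb Q\cap[0,1]$ such that $E_bf\ge r$ for all $b$. Refuter chooses a child $h'$ with $f(h')>0$, and the next position is $(h',f(h'))$. Both players always have a legal move. Prover wins if the resulting play of $G$ satisfies $\Theta$. This game is Borel and has countably many moves, so one player has a winning strategy [Mar75].

Suppose that Refuter has one. Choose $\varepsilon>0$ such that $u+\varepsilon$ is below the guarantee of $\sigma$. We define a number $r(h)$ for each history, together with a strategy $\tau$. To some histories $h$ we also attach a finite run of the auxiliary game that follows Refuter's strategy and ends at $(h,r(h))$. The initial position is attached to $s$.

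Let $h$ have $n$ rounds and an attached run. For each child $h'$, let $g(h')$ be the infimum of $f(h')$ over the legal moves $f$ that Refuter answers with $h'$. Put $g(h')=1$ if there is no such move.

Some $b$ satisfies $E_bg\le r(h)$. Otherwise, take $f=0$ where $g=0$, and take $f$ rational and slightly below $g$ elsewhere. This move is legal, and Refuter's answer to it contradicts the definition of $g$. Let $\tau$ play such a $b$ at $h$.

If a child $h'$ is the answer to some move, extend the attached run by such a move $f$ with
$$r(h'):=f(h')\le g(h')+\varepsilon2^{-n-1}.$$
On every other child and on all its extensions, put $r=1$ and let $\tau$ be arbitrary.

Under $\sigma$ and $\tau$, we get $\mathbb E[r(h_n)]\le u+\varepsilon$ for all $n$. A play whose histories all have attached runs is won by Refuter. Hence every play satisfying $\Theta$ has $r(h_n)=1$ for all large $n$. Fatou's lemma gives $\Pr_s^{\sigma,\tau}(\Theta)\le u+\varepsilon$, a contradiction.

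So Prover has a winning strategy. Let $\mathcal T$ consist of the histories that occur under it. Then (i) holds. Each $h\in\mathcal T$ determines its run, and hence a number $r(h)$. Put $r=0$ outside $\mathcal T$. Since Prover's moves are legal, $r(h_n)$ is a submartingale under $\sigma$ and any $\tau$. Therefore $\Pr_s^{\sigma,\tau}(h_n\in\mathcal T)\ge\mathbb E[r(h_n)]\ge u$ for all $n$, which gives (ii). ∎

In the next three lemmas, $G$, $d$, $D$ and $\Phi$ are as in Algorithm 1, and $W=\mathrm{Win}(G)$.

**Lemma 6.**

*(a) If $X\subseteq W$, then $\Phi(X)\subseteq W$.*

*(b) Let $\sigma$ be winning from $s$ in $G$. If the first state in $D$ on each outcome, when there is one, lies in $\mathrm{Pre}(X)$, then $s\in\Phi(X)$.*

*(c) $\Phi(W)=W$.*

*Proof.* For (a), follow a winning strategy of $G\langle D,\mathrm{Pre}(X)\rangle$. It never reaches a losing terminal. So if it reaches $D$, then $P_1$ can move into $X$ and switch to a winning strategy of $G$. The combined strategy is winning by prefix independence.

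For (b), use $\sigma$ in $G\langle D,\mathrm{Pre}(X)\rangle$. Outcomes that meet $D$ end in a winning terminal. The other outcomes satisfy $\varphi$, and those among them that violate $\psi$ form a null set against every $\tau$.

Part (c) follows from (a), (b) and Proposition 1. ∎

**Lemma 7.** *If $d$ is odd, then $W$ is the least fixed point of $\Phi$.*

*Proof.* Let $L$ be that fixed point. Iterating Lemma 6(a) from $\emptyset$ gives $L\subseteq W$.

Suppose that $\sigma$ is winning from some $s\notin L=\Phi(L)$. By Lemma 6(b), an outcome of $\sigma$ reaches a state of $D\setminus\mathrm{Pre}(L)$. Every action of $P_1$ at that state has a possible successor outside $L$. So some prefix $h$ of an outcome passes through $D$, takes one more step, and ends outside $L$.

By Proposition 1, the same argument applies to $\sigma_h$. Repeating it yields an outcome of $\sigma$ that visits $D$ infinitely often. This outcome violates $\varphi$, a contradiction. ∎

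**Lemma 8.** *If $d$ is even, then $W$ is the greatest fixed point of $X\mapsto\Phi(X)\cap\mathrm{Lim}(G,X,\varphi\cap\psi)$.*

*Proof.* A winning strategy stays in $W$ and has guarantee 1 for $\varphi\cap\psi$. Together with Lemma 6(c), this shows that $W$ is a fixed point.

Let $X$ be any fixed point. For each $t\in X$, choose a strategy $\sigma_t$ whose outcomes stay in $X$ and whose guarantee for $\varphi\cap\psi$ exceeds $1/2$. Let $\mathcal T_t$ be given by Lemma 5 with $u=1/2$. Starting in $X$, player $P_1$ repeats the following steps.

1. *Attempt.* From the current state $t\in X$, follow $\sigma_t$ as long as the history of this attempt lies in $\mathcal T_t$.
2. *Recovery.* If the history leaves $\mathcal T_t$, the current state still belongs to $X\subseteq\Phi(X)$. Follow a winning strategy of $G\langle D,\mathrm{Pre}(X)\rangle$ until the play is in $D$.
3. *Restart.* The current state lies in $D\cap\mathrm{Pre}(X)$. Play an action that surely leads into $X$, and return to Step 1.

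There are three kinds of outcomes.

- An outcome that ends in an infinite attempt satisfies $\varphi\cap\psi$, by Lemma 5(i).
- An outcome that ends in an infinite recovery satisfies $\varphi$. After any given history, the probability that a recovery lasts forever and violates $\psi$ is 0, and there are countably many histories.
- An outcome with infinitely many restarts sees priority $d$ infinitely often, so it satisfies $\varphi$. These outcomes form a null set, because the first $n$ attempts all fail with probability at most $2^{-n}$.

The strategy is thus winning, and $X\subseteq W$. ∎

**Theorem 9.** *For every parity objective $\varphi$ and prefix-independent Borel objective $\psi$, Algorithm 1 computes $\mathrm{Win}(G,\varphi,\psi)$, using $(|S|+1)^{O(d+1)}$ evaluations of $\mathrm{Lim}$.*

*Proof.* If $d<0$, all states are terminal and the answer is correct. Otherwise, by induction on $d$, the loop computes the fixed point of Lemma 7 or Lemma 8. By monotonicity, it does so in at most $|S|+1$ iterations. ∎

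### 4.2 Complexity for Streett objectives

To prove membership in coNP, we need short certificates that a state is not winning. Since $P_2$ may need infinite memory, we do not guess its strategy. We guess, for each state, an order in which $P_2$ tries to violate the Streett pairs. Such orders appear in index appearance records and in the Rabin measures of [KK91].

**Orderings.** Fix a Streett objective $\Theta$ with pairs $(Q_j,R_j)$, $1\le j\le k$. Let $\Pi$ be the set of permutations of $\{1,\dots,k\}$, viewed as lists. A sequence $(s_n,\pi_n)_{n\ge0}$ over $S\times\Pi$ is *refuted* if there is a non-empty list $j_1,\dots,j_m$ such that:

- for all large $n$, the list $\pi_n$ begins with $j_1,\dots,j_m$, and $s_n\notin R_{j_1}\cup\dots\cup R_{j_m}$;
- $s_n\in Q_{j_m}$ for infinitely many $n$.

An *ordering* is a map $o:S\to\Pi$. Let $\Theta^o$ be the set of sequences $(s_n)$ for which $(s_n,o(s_n))$ is not refuted. We record four properties.

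**(O1)** The states of a refuted sequence violate pair $j_m$. In particular, $\Theta\subseteq\Theta^o$.

**(O2)** Suppose that $\pi_{n+1}$ is obtained from $\pi_n$ by moving the indices $j$ with $s_n\in R_j$ to the end, preserving relative order. The indices with finitely many responses eventually form a constant prefix. Hence this sequence is refuted exactly when $(s_n)$ violates $\Theta$.

**(O3)** Not being refuted is a Streett objective over $S\times\Pi$, with one pair for each list $j_1,\dots,j_m$ of distinct indices. Its requests are the $(s,\pi)$ with $s\in Q_{j_m}$. Its responses are the $(s,\pi)$ such that $\pi$ does not begin with the list or $s\in R_{j_1}\cup\dots\cup R_{j_m}$.

**(O4)** The objective $\Theta^o$ is a parity objective in the polynomial-size game that also stores the previous state. To see this, consider consecutive states $s,t$. Let $\alpha$ be the least position $m$ with $o(s)(m)\ne o(t)(m)$ or $s\in R_{o(s)(m)}$. Let $\beta$ be the least $m$ with $s\in Q_{o(s)(m)}$. Each is $k+1$ if there is no such position.

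A sequence is refuted exactly when, for some $m\le k$, we have $\alpha>m$ from some point on and $\beta\le m$ infinitely often. Equivalently, the least value of $\min(2\alpha,2\beta+1)$ that occurs infinitely often is odd. We can therefore give $(s,t)$ the priority $2k+2-\min(2\alpha,2\beta+1)$.

We next show that orderings lose nothing. We use the interleaving argument known from half-positional determinacy [Kop06, GK23], at states where only $P_2$ has a choice.

**Lemma 10.** *Let $H$ be a game with Streett objectives $\varphi,\psi$, and let $q$ be a state at which $P_1$ has a single action. Partition $B(q)$ into non-empty sets $B_1,B_2$, and let $H_i$ be the game with $B(q)$ replaced by $B_i$.*

*(a) A state that is winning in both $H_1$ and $H_2$ is winning in $H$.*

*(b) A state that has value 1 for $\psi$ in both $H_1$ and $H_2$ has value 1 in $H$.*

*Proof.* We prove both parts together. Call a state *good* in a game if it is winning, for (a), or has value 1, for (b). Let $s$ be good in $H_1$ and $H_2$.

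Suppose first that $q$ is not good in one of them, say $H_1$. For (a), a winning strategy from $s$ in $H_1$ never visits $q$, so it also wins in $H$. For (b), let $q$ have value $1-\eta<1$ in $H_1$. A strategy with guarantee at least $1-\varepsilon$ from $s$ in $H_1$ visits $q$ with probability at most $\varepsilon/\eta$, since $P_2$ can switch to a nearly best response at $q$. Its guarantee in $H$ is therefore at least $1-\varepsilon-\varepsilon/\eta$.

Now let $q$ be good in both games. Choose $\sigma_0$ from $s$ in $H_1$, and $\sigma_i$ from $q$ in $H_i$ for $i=1,2$. For (a), take winning strategies and put $\varepsilon=0$. For (b), take strategies with guarantee at least $1-\varepsilon$, for an arbitrary $\varepsilon>0$.

In $H$, follow $\sigma_0$ until the first visit to $q$. Cut the rest of the play into segments at the visits to $q$. *Thread $i$* is the concatenation of the segments in which the first action of $P_2$ lies in $B_i$. Within such a segment, apply $\sigma_i$ to the history of thread $i$. This is possible because $P_1$ has no choice to make at $q$.

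If $q$ is reached, a state occurs infinitely often in the play exactly when it does so in some infinite thread. Hence the play satisfies a Streett objective whenever all its infinite threads do. An infinite thread $i$ is an outcome of $\sigma_i$, and a play that avoids $q$ is an outcome of $\sigma_0$. This gives the sure requirement in (a).

If thread $i$ is finite, prolong it by playing $\sigma_i$ against fixed actions, with fresh randomness. By (F1), the prolonged thread is distributed as a play of $\sigma_i$ against some strategy in $H_i$. So thread $i$ is infinite and violates $\psi$ with probability at most $\varepsilon$. The same bound holds for avoiding $q$ and violating $\psi$. The guarantee in $H$ is thus at least $1-3\varepsilon$. ∎

**Lemma 11.** *Let $\varphi,\psi,\Theta$ be Streett objectives.*

*(a) $s\in\mathrm{Win}(G,\varphi,\psi)$ if and only if $s\in\mathrm{Win}(G,\varphi^o,\psi)$ for every ordering $o$ of the pairs of $\varphi$.*

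*(b) $s$ has value 1 for $\Theta$ if and only if it has value 1 for $\Theta^o$ for every ordering $o$ of the pairs of $\Theta$.*

*Proof.* The forward implications follow from (O1).

For the converses, build a game $\widehat G$ on $S\cup(S\times\Pi)$. At $t\in S$, player $P_2$ alone announces some $\pi\in\Pi$, and the play moves to $(t,\pi)$. There the players act as at $t$ in $G$, and the play returns to $S$. Replace $\varphi$ in (a), or $\Theta$ in (b), by the requirement that the sequence of states in $S\times\Pi$ not be refuted. This is a Streett objective by (O3). In (a), keep the pairs of $\psi$ as subsets of $S$.

By assumption, $s$ is good whenever the announcements are restricted to one permutation per state. Lemma 10 and induction on the total number of allowed announcements show that $s$ is good in $\widehat G$.

In $G$, player $P_1$ can simulate any strategy of $\widehat G$ by supplying the announcements of (O2). On the simulated plays, the new objective coincides with the original one. Hence $s$ is good in $G$. ∎

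**Corollary 12.** *For Streett objectives $\Theta$, deciding whether $s\notin\mathrm{Lim}(G,X,\Theta)$ is in NP.*

*Proof.* Accept if $s\notin\mathrm{Safe}(X)$. Otherwise, express the terminals by pairs and guess an ordering $o$. By (O4) and Theorem 2(a), we can verify in NP that $s$ has value below 1 for $\Theta^o$ in the subgame. Lemma 11(b) shows that this test is correct. ∎

**A single fixed-point expression.** Algorithm 1 can make exponentially many calls, so we cannot certify them one by one. Let $\varphi$ again be a parity objective with priorities $0,\dots,d$.

For a tuple $\mathbf X=(X_0,\dots,X_d)$ of sets of states and $-1\le i\le d$, define a game $G_i(\mathbf X)$ as follows. Every non-terminal state $s$ with $p(s)>i$ becomes terminal, and it is winning exactly when $s\in\mathrm{Pre}(X_{p(s)})$ in $G$. This game depends only on $X_{i+1},\dots,X_d$. Put
$$\Gamma_i(\mathbf X)=\mathrm{Win}(G_{-1}(\mathbf X))\ \cap\bigcap_{\substack{0\le j\le i\\ j\text{ even}}}\mathrm{Lim}(G_j(\mathbf X),X_j,\varphi\cap\psi).$$
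The first term is just the set of winning terminals of $G_{-1}(\mathbf X)$. Each $\Gamma_i$ is monotone. Let $\eta_i$ denote the greatest fixed point if $i$ is even, and the least fixed point if $i$ is odd.

**Lemma 13.** $\mathrm{Win}(G)=\eta_dX_d\cdots\eta_0X_0.\ \Gamma_d(\mathbf X)$.

*Proof.* Fix $X_{i+1},\dots,X_d$, and put
$$W=\mathrm{Win}(G_i(\mathbf X)),\qquad K_i(Z)=\eta_iX_i\cdots\eta_0X_0.\ \bigl(Z\cap\Gamma_i(\mathbf X)\bigr).$$
We show by induction on $i$ that $K_i(Z)\subseteq W$, with equality if $Z\supseteq W$. The lemma is the case $i=d$ and $Z=S$. For $i=-1$, we have $K_{-1}(Z)=Z\cap W$.

Let $i\ge0$, and let $\Phi$ be the operator of Section 4.1 for the game $G_i(\mathbf X)$ and priority $i$. Thus $\Phi(X_i)=\mathrm{Win}(G_{i-1}(\mathbf X))$. We have $K_i(Z)=\eta_iX_i.\,K_{i-1}(Z')$, where
$$Z'=\begin{cases}Z&\text{if $i$ is odd,}\\ Z\cap\mathrm{Lim}(G_i(\mathbf X),X_i,\varphi\cap\psi)&\text{if $i$ is even.}\end{cases}$$
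By induction, $K_{i-1}(Z')\subseteq\Phi(X_i)\cap Z'$. Lemmas 7 and 8 then give $K_i(Z)\subseteq W$.

Suppose now that $Z\supseteq W$. If $i$ is odd and $X_i\subseteq W$, then $\Phi(X_i)\subseteq Z$ by Lemma 6(a), so $K_{i-1}(Z')=\Phi(X_i)$. The two iterations from $\emptyset$ therefore coincide, and $K_i(Z)=W$.

If $i$ is even, take $X_i=W$. Then $Z'\supseteq W=\Phi(W)$, so $K_{i-1}(Z')=W$. Thus $W$ is a fixed point, and $W\subseteq K_i(Z)$. ∎

**Theorem 14.** *The sure-almost-sure problem for concurrent games with Streett objectives is coNP-complete. It is coNP-hard already for two parity objectives, and it is in P for a fixed number of pairs.*

*Proof.* We certify that $s$ is not winning. By Lemma 11(a) and (O4), after guessing an ordering we may assume that $\varphi$ is a parity objective.

We use the game characterization of nested fixed points of monotone operators [BKMP19, HS21], in its dual form. At a state $t$, Spoiler chooses a tuple $\mathbf X$ with $t\notin\Gamma_d(\mathbf X)$. The opponent chooses an index $i$ and a next state $t'\notin X_i$, and this move has priority $i$. A player who cannot move loses. Spoiler wins an infinite play if the largest priority seen infinitely often is odd. The characterization states that Spoiler wins from $s$ exactly when $s$ lies outside the fixed point of Lemma 13.

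Parity games are positionally determined. Hence Spoiler wins from $s$ exactly when there are a set $U\ni s$ and tuples $\mathbf X^t$, for $t\in U$, such that:

1. $t\notin\Gamma_d(\mathbf X^t)$ for all $t\in U$;
2. $S\setminus X_i^t\subseteq U$ for all $t\in U$ and all $i$;
3. in the graph on $U$ with an edge of priority $i$ from $t$ to each $t'\notin X_i^t$, the largest priority on every cycle is odd.

These data have polynomial size. Conditions 2 and 3 can be checked in polynomial time, and Condition 1 is in NP by Corollary 12. The problem is therefore in coNP.

For hardness, take a deterministic turn-based game with parity objectives $\varphi$ and $\psi$. Deciding whether $P_1$ can enforce $\varphi\cap\psi$ is coNP-hard [CHP07]. If $P_1$ can, then it has a winning strategy in our sense. Otherwise, $P_2$ has a strategy under which all plays violate $\varphi\cap\psi$. Every strategy that ensures $\varphi$ surely then has guarantee 0 for $\psi$.

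For a fixed number of pairs, the conversions to parity objectives use automata of constant size. Theorem 9 and Theorem 2(a) then give a polynomial-time algorithm. ∎

## 5 Sure-limit-sure and sure-threshold satisfaction

Let $\varphi,\psi,\chi$ be Streett objectives. Put $W=\mathrm{Win}(G,\varphi,\psi)$ and $\Theta=\varphi\cap\psi\cap\chi$. For $s\in W$, let $v(s)$ be the value of $s$ for $\Theta$ in $G{\restriction}W$. Both problems have a negative answer outside $W$.

### 5.1 Sure-limit-sure satisfaction

A single attempt suffices to come close to $v$.

**Lemma 15.** *For $s\in W$, the supremum of the guarantees for $\chi$ over all winning strategies from $s$ is $v(s)$.*

*Proof.* A winning strategy plays in $G{\restriction}W$, and under it $\chi$ and $\Theta$ have the same probability. Its guarantee is thus at most $v(s)$. This settles the case $v(s)=0$.

Let $0<u<v(s)$. Apply Lemma 5 in $G{\restriction}W$ to a strategy whose guarantee for $\Theta$ exceeds $u$. Follow this strategy while the history lies in $\mathcal T$. If the history leaves $\mathcal T$, switch to a winning strategy from the current state, which belongs to $W$. Plays without a switch satisfy $\Theta$. The combined strategy is therefore winning, and its guarantee for $\chi$ is at least $u$. ∎

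**Theorem 16.** *The sure-limit-sure problem for concurrent games with Streett objectives is coNP-complete.*

*Proof.* By Lemma 15, the answer is positive exactly when $s\in\mathrm{Lim}(G,W,\Theta)$. To certify a negative answer, guess a set $X$. Use Theorem 14 to certify that no state outside $X$ is winning, and Corollary 12 to certify that $s\notin\mathrm{Lim}(G,X,\Theta)$. This is sound because $\mathrm{Lim}$ is monotone, and complete because we may guess $X=W$.

The hardness reduction of Theorem 14 applies with its second parity objective as $\chi$. ∎

### 5.2 Sure-threshold satisfaction

Lemma 15 reduces the threshold problem to a comparison of $c$ with $v(s)$, unless the threshold is non-strict and equal to $v(s)$. Call a winning strategy from $s$ *optimal* if its guarantee for $\chi$ is $v(s)$. We reduce the existence of such a strategy to a further sure-almost-sure problem. Restricting play to locally optimal mixed actions is an established technique [CAH06, BBL22, BBL23]. Here we must also control the outcomes created by very small perturbations of those actions.

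From now on we work in $G{\restriction}W$, and denote it by $G$.

**Locally optimal actions.** For a distribution $x$ on $A(s)$, put
$$v(s,x,b)=\sum_{a,t}x(a)\,\delta(s,a,b)(t)\,v(t),\qquad O(s)=\{x: v(s,x,b)\ge v(s)\text{ for all }b\in B(s)\}.$$
The first move of a strategy with guarantee at least $v(s)-\varepsilon$ satisfies these inequalities up to $\varepsilon$. By compactness, the polytope $O(s)$ is non-empty.

For a non-empty face $F$ of $O(s)$, including $O(s)$ itself, let $x_F$ be the average of its vertices. Define
$$B_F=\{b:v(s,x_F,b)=v(s)\},\qquad T_F=\bigcup_{x_F(a)>0,\ b\in B_F}\mathrm{Post}(s,a,b).$$
An affine function that is non-negative on $F$ either vanishes on $F$ or is positive on its relative interior. Consequently:

- if $b\in B_F$, then $v(s,x,b)=v(s)$ for all $x\in F$;
- if $x$ is in the relative interior of $F$, then $x$ has the same support as $x_F$, and $v(s,x,b)>v(s)$ for all $b\notin B_F$.

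**Description of the game $G^*$.** The states of $G^*$ are those of $S$, the pairs $(s,F)$, a copy $t^\sharp$ of each $t\in S$, and a winning terminal $\top$. Each $s$ with $v(s)=0$ is also a winning terminal.

At any other $s\in S$, player $P_1$ chooses a face $F$ of $O(s)$, and the play moves to $(s,F)$. There $P_1$ chooses a vertex $x$ of $F$. Simultaneously, $P_2$ chooses one of the following:

- an action $b\in B_F$, after which the next state is $t$ with probability $\sum_ax(a)\,\delta(s,a,b)(t)$;
- an action $b\in B(s)\setminus B_F$, after which the next state is $\top$;
- a *jump* to some $t\in T_F$, after which the play moves to $t^\sharp$ and then to $t$.

A *round* of $G^*$ runs from one state of $S$ to the next.

The sure objective $\varphi^*$ has the pairs of $\varphi$. The almost-sure objective $\psi^*$ has the pairs of $\Theta$, with all states $t^\sharp$ added to every response set. A non-terminating play thus satisfies $\psi^*$ exactly when it satisfies $\Theta$ or has infinitely many jumps.

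An action outside $B_F$ gives $P_1$ a gain in expected value, after which approximate optimality is enough. Jumps represent the perturbations that $P_1$ needs in order to stay in the relative interior of $F$.

**Correctness of the reduction.** We prove the two directions separately.

**Lemma 17.** *If there is an optimal strategy from $s_0$, then $s_0\in\mathrm{Win}(G^*,\varphi^*,\psi^*)$.*

*Proof.* Let $\sigma$ be optimal. For a prefix $h$ of an outcome, ending in $s$, let $g(h)$ be the guarantee of $\sigma_h$ for $\Theta$. Then $g(h)\le v(s)$. Call $h$ *tight* if equality holds. The history $s_0$ is tight.

Player $P_2$ can choose its continuations after different children independently, so $g(h)=\min_bE_bg$. If $h$ is tight, it follows that
$$v(s)\le E_bg\le v(s,\sigma(h),b)\qquad\text{for all }b.$$
Hence $\sigma(h)\in O(s)$. Let $F$ be the face that has $\sigma(h)$ in its relative interior. For $b\in B_F$, both inequalities are equalities. Every child $h\,a\,b\,t$ with $\sigma(h)(a)>0$ and $b\in B_F$ is therefore tight.

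Using (F2), we define a strategy $\sigma^*$ in $G^*$ that maintains a tight history $h$. It chooses the face $F$ above, and then draws a vertex $x$ from a distribution with mean $\sigma(h)$. It updates $h$ as follows.

- If $P_2$ plays $b\in B_F$ and the next state is $t$, it draws $a$ with probability proportional to $x(a)\,\delta(s,a,b)(t)$, and appends $a\,b\,t$. Given the earlier rounds and $b$, the pair $(a,t)$ then has probability $\sigma(h)(a)\,\delta(s,a,b)(t)$.
- After a jump to $t$, it appends any $a\,b\,t$ that witnesses $t\in T_F$.

Every non-terminating outcome of $\sigma^*$ yields an outcome of $\sigma$, and so satisfies $\varphi^*$.

For the almost-sure requirement, fix a strategy of $P_2$ and a number $n$. Let $C_n$ be the event that the play never terminates, has no jump after round $n$, and violates $\Theta$. It suffices to show that $C_n$ is null.

Define a random play of $G$ by following the maintained history. Abandon the simulation if it terminates, or if $P_2$ jumps after round $n$. In that case, continue the history built so far by playing $\sigma$ against fixed actions, with fresh randomness. After round $n$, this process satisfies the hypothesis of (F1). So for $m\ge n$, the conditional probability of $\Theta$ given all data from the first $m$ rounds is at least $g(h_m)$.

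On $C_n$, the simulation is never abandoned, and each $h_m$ is tight and ends in a state of positive value. These conditional probabilities are thus bounded away from 0 on $C_n$. By Lévy's zero-one law, they converge almost surely to the indicator of $\Theta$, which is 0 on $C_n$. Hence $C_n$ is null. ∎

**Lemma 18.** *If $s_0\in\mathrm{Win}(G^*,\varphi^*,\psi^*)$, then there is an optimal strategy from $s_0$.*

*Proof.* Let $\sigma^*$ be winning in $G^*$. Using (F2), we define a strategy $\sigma$ in $G$ that simulates it. If the simulation is at a state of value 0, then $\sigma$ switches for good to any winning strategy of $G$.

Otherwise, in round $n\ge1$ at a state $s$, it draws a face $F$ and then a vertex $x$ according to $\sigma^*$. Let $\bar x$ be the mean of the distribution from which $x$ is drawn. Independently, it declares the round *perturbed* with probability $2^{-n}$. It draws its action from $x_F$ in a perturbed round, and from $x$ otherwise.

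Given the earlier rounds and $F$, the action has distribution
$$y=(1-2^{-n})\,\bar x+2^{-n}x_F,$$
which lies in the relative interior of $F$. Let $b$ be the action of $P_2$, and let $t$ be the next state.

- If $b\notin B_F$, then $\gamma=v(s,y,b)-v(s)$ is positive. The simulated play ends in $\top$. By Lemma 15, $\sigma$ can switch for good to a winning strategy from $t$ whose guarantee for $\chi$ is at least $v(t)-\gamma$.
- If $b\in B_F$ and the round is not perturbed, the simulation continues with the action $b$ and the state $t$.
- If $b\in B_F$ and the round is perturbed, then $t\in T_F$, and the simulation continues with a jump to $t$.

An outcome without a switch yields a non-terminating outcome of $\sigma^*$, so it satisfies $\varphi$. An outcome with a switch satisfies $\varphi$ by prefix independence.

The simulated choice of $P_2$ is conditionally independent of $x$, and the next simulated state has the distribution prescribed by $G^*$. By (F1), the simulated play satisfies $\psi^*$ almost surely. By the Borel–Cantelli lemma, it almost surely has finitely many jumps. Hence, almost surely, either a switch occurs or $\Theta$ holds. In particular, $\sigma$ is winning.

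It remains to bound the probability of $\chi$ against an arbitrary $\tau$. Let $M_n=v(s_n)$ until a switch. At a switch caused by $b\notin B_F$, freeze this process at $v(t)-\gamma$. At a switch caused by a state of value 0, freeze it at 0.

Given the earlier rounds, $F$ and $b$, the expected next value of the process is $v(s)$. For $b\in B_F$ this holds because $y\in F$, and for $b\notin B_F$ it holds by the choice of $\gamma$. Thus $(M_n)$ is a martingale with values in $[-1,1]$. Its limit satisfies $\mathbb E[M_\infty]=v(s_0)$.

After a switch, $\chi$ has conditional probability at least $M_\infty$. Without a switch, $\chi$ holds almost surely and $M_\infty\le1$. Therefore $\Pr_{s_0}^{\sigma,\tau}(\chi)\ge v(s_0)$. ∎

**Theorem 19.** *The sure-threshold problem is decidable for concurrent stochastic games with ω-regular objectives. It is also decidable whether an optimal strategy exists from a given state.*

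*Proof.* After a product construction, the objectives are parity objectives. Compute $W$ by Theorem 14, and reject if $s\notin W$. Compute the algebraic numbers $v(t)$ by Theorem 2(b).

By Lemma 15, the answer is positive if $c<v(s)$. It is negative if $c>v(s)$, or if $c=v(s)$ and the threshold is strict. The remaining case asks for an optimal strategy. By Lemmas 17 and 18, one exists exactly when $s$ is winning in $G^*$.

The faces, their vertices, and the sets $B_F$ and $T_F$ can be computed by exact arithmetic on algebraic numbers. The probabilities of $G^*$ may be irrational. However, by Theorem 9 and Theorem 2(a), its winning region depends only on their supports. We replace them by uniform distributions and apply Theorem 14. ∎

## 6 Discussion

For the two qualitative problems, simultaneous moves leave the complexity at its turn-based level. Non-strict thresholds can be decided as well. With $\varphi=\psi=S^\omega$, Theorem 19 also decides whether a player has an optimal strategy from a given state of an ordinary concurrent parity game.

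**Novelty.** Three steps go beyond the earlier work on which we build.

- The restarts of [GG26] are applied to attempts of infinite duration. This needs no information about the memory of strategies for $\psi$, which is why Theorem 9 holds for all prefix-independent Borel objectives.
- The coNP certificate fixes the announcements of $P_2$, rather than its actions, and combines them with a certificate for a nested fixed point.
- The jumps in $G^*$ let the sure objective account for perturbations that almost surely occur only finitely often.

**Randomized strategies.** Example 4 shows that winning strategies may have to use infinitely many different distributions. Our decision procedures are effective, but the attempts in Lemma 5 come from Borel determinacy, and we have not given a finite representation of them. Lemma 18 uses the fact that $P_1$ observes the actions of $P_2$.

**Future work.** We leave open the exact complexity of the sure-threshold problem, which includes the comparison of the value of a concurrent parity game with a rational. It would also be useful to know how simple the attempts can be for parity objectives, and whether Theorem 19 remains true when only states are observed.
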